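# Renormalization Group Fixed Points with a Fourth Generation: Unitarity, Three Loops and an All-Order Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-loop Higgs-Yukawa flow of the Standard Model with four generations has an ultraviolet quasi fixed point, which Hung and Xiong conjectured to signal a true one. We test this with the gauge couplings switched off. For any number of generations and arbitrary Yukawa matrices, every two-loop zero with a nonzero quark coupling and a stable potential violates a conformal unitarity bound. At three loops their system has no such fourth generation zero, at any coupling strength. We then treat a general theory of scalars and fermions at an arbitrary loop order, and exclude interacting fixed points in a region that is independent of the number of fields. The region extends to any given finite value of the 't Hooft couplings.

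## 1 Introduction

A heavy fourth generation drives the Higgs-Yukawa sector of the Standard Model (SM) to strong coupling at a few TeV. Hung and Xiong [1] found that the two-loop renormalization group equations (RGEs) replace the Landau pole by a quasi fixed point, at $\lambda\approx17$, $g_t^2\approx31$, $g_q^2\approx52$, $g_l^2\approx54$ (see also [2]). They took $g^2/16\pi^2$ and $\lambda/16\pi^2$ as expansion parameters, assumed that higher loops are small and barely move the zero, and conjectured a true fixed point at a similar scale. The proposal was developed in [3]. Higgs data have since excluded the minimal fourth generation [4], but whether a four-dimensional Yukawa theory can have such a fixed point is still an open question, studied also on the lattice [5].

Two later works come closest to ours. Mølgaard and Shrock [6] compared one- and two-loop flows in related models and found that the nontrivial zeros depend strongly on the truncation. Bond and Litim [7], extending the Coleman-Gross theorem [8], showed from the leading-order $\beta$ functions that theories without gauge fields have no weakly coupled fixed point. Their argument neglects higher loops, which grow with the number of fields. It gives no excluded region uniform in the field content, and it does not apply when the sums over flavors are of order one, as they are in [1].

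In this paper we obtain three results. First, the quasi fixed point is not unitary, and neither is any two-loop zero involving a quark, whatever the masses and mixings. Second, it disappears at three loops and is not replaced by a zero elsewhere. Both statements hold at arbitrary coupling strength. Third, at every loop order and in every scalar-fermion theory, an interacting fixed point requires individual couplings above a threshold that does not depend on the number of fields.

We work in the $\overline{\rm MS}$ scheme without gauge couplings, which shift the roots in Table 1 of [1] by less than ten percent. Sec. 2 treats the SM at two and three loops, and Sec. 3 the general theory. Sec. 4 summarizes what is settled and what is not.

## 2 Two- and Three-loop RGEs and the Quasi Fixed Point

In subsection 2.1 we confront the two-loop zeros with unitarity. In subsection 2.2 we add the three-loop terms. From now on $t=\ln\mu$, and a factor $1/16\pi^2$ is absorbed into $\lambda$ and into each squared Yukawa coupling. As in [1], we require $\lambda\ge0$.

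### 2.1 Two-loop $\beta$ functions and unitarity

Take any number of generations, with Dirac neutrinos. Let $U=Y_uY_u^\dagger$ and $D=Y_dY_d^\dagger$ act on all left-handed doublets, quarks and leptons, with color included in the traces. Define

$$
T={\rm Tr}(U+D),\quad H={\rm Tr}(U^2+D^2),\quad K={\rm Tr}(U^3+D^3),
$$
$$
M={\rm Tr}\,UD,\qquad C={\rm Tr}(U^2D+UD^2).
$$

Through two loops [9, 10], $\dot Y_u=b_uY_u$, and likewise for $Y_d$ with $U\leftrightarrow D$, where

$$
b_u=\gamma_\Phi+\tfrac32(U-D)-12\lambda U+\tfrac32U^2+\tfrac{11}4D^2-DU-\tfrac14UD+T\left(\tfrac54D-\tfrac94U\right).\tag{1}
$$

The quartic $\beta$ function and the anomalous dimensions of the Higgs field and of the doublets are

$$
\beta_\lambda=24\lambda^2+4\lambda T-2H-312\lambda^3-48\lambda^2T-\lambda(H+14M)+10K-2C,\tag{2}
$$
$$
\gamma_\Phi=T-\tfrac94H+\tfrac12M+6\lambda^2,\qquad
\gamma_L=\tfrac12\left(1-\tfrac32T\right)(U+D)-\tfrac14(U^2+D^2).\tag{3}
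$$

The RGEs of [1] differ from (1) and (2) in the fourth generation terms $\lambda g^2$ and $\lambda g^4$, for which we follow [10]. This does not affect (3).

In a unitary conformal theory, scalars have dimension at least $1$ and spin-$\frac12$ fields at least $\frac32$ [11]. Hence $\gamma_\Phi\ge0$ and $\gamma_L\ge0$. (Conformal bounds were used to test other perturbative fixed points in [12].) At the gaugeless root of [1], the squared fourth generation couplings are $0.329$ and $T=3.21$. Eq. (3) then gives $\gamma_L=-1.31$, so the fourth generation doublets have dimension $0.19$. The failure is general.

**Result 1.** *For any number of generations and any complex Yukawa matrices, every two-loop zero with $\lambda\ge0$ and a nonzero quark Yukawa coupling has $\gamma_\Phi<0$ or ${\rm Tr}\,\gamma_L<0$.*

Suppose that both are non-negative, and put $h=H/T$. The condition on ${\rm Tr}\,\gamma_L$ reads

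$$
h\le2-3T,\qquad\text{so that}\qquad T<\tfrac23.\tag{4}
$$

Let $\Pi_U,\Pi_D$ project onto the ranges of $U,D$ in the quark sector, and let $n_q\in\{3,6,9,\dots\}$ be the sum of their ranks. A subscript $q$ on a trace restricts it to quarks. Put $X={\rm Tr}(\Pi_UD+\Pi_DU)\le T_q$.

At a zero, ${\rm Tr}(\Pi_Ub_u+\Pi_Db_d)=0$. In this trace we drop the non-negative terms $\frac32H_q-\frac52M_q$ and $\frac{11}4{\rm Tr}(\Pi_UD^2+\Pi_DU^2)$, which leaves

$$
n_q\gamma_\Phi\le T_q(12\lambda+T)-\left(\tfrac32-\tfrac54T\right)(T_q-X).
$$

If $n_q=3$, then $X=0$ and the right side is at most $12\lambda T_q$. If $n_q\ge6$, we discard the last term. In both cases

$$
\gamma_\Phi\le T_q\max\left(4\lambda,\;2\lambda+T/6\right).\tag{5}
$$

Inserting $\gamma_\Phi\ge T(1-\frac94h)+6\lambda^2$, minimizing over $\lambda$ and using $T_q\le T$ gives

$$
\tfrac94h+\tfrac23T_q\ge1.\tag{6}
$$

The largest eigenvalue of $U$ and $D$ is at least $h$. If it belonged to a quark, then $h\le T_q/3$, and the left side of (6) would be below $17/18$. It therefore belongs to a lepton, and $T_q\le T-h\le(2-4h)/3$. Eqs. (4) and (6) now imply

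$$
\tfrac25<h<\tfrac12,\qquad \tfrac25<T<\tfrac8{15},\qquad T_q\le T-h<\tfrac2{15}.
$$

In this window we use the quartic equation. We have $M\le{\rm Tr}\,U\,{\rm Tr}\,D\le(T^2-H)/2\le T/15$. Also $C\le TM\le8T/225$, and $K\ge Th^2$ by the Cauchy-Schwarz inequality. Thus

$$
\beta_\lambda\ge24\lambda^2-312\lambda^3+T\,(0.72+2.5\lambda-48\lambda^2).
$$

For $0\le\lambda\le0.11$, the first two terms sum to more than $-0.125$ and the last exceeds $0.16$. A zero must therefore have $\lambda>0.11$, and (5) becomes $\gamma_\Phi\le4\lambda T_q$. Since $6\lambda^2-4\lambda T_q$ increases with $\lambda$ in this range,

$$
\gamma_\Phi-4\lambda T_q>T\left(1-\tfrac94h\right)+0.0726-0.44\,\frac{2-4h}3 .
$$

For $h\le\frac49$, the first term is non-negative and the last is above $-0.059$. For $h\ge\frac49$, we may replace $T$ by its upper bound $\frac{14}{27}$. The resulting linear function of $h$ is positive at both $h=\frac49$ and $h=\frac12$. This contradicts (5) and proves Result 1.

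The assumption of a quark coupling cannot be dropped. The one-lepton zero of [6], with squared Yukawa coupling $0.4104$ and $\lambda=0.1247$, satisfies both bounds.

### 2.2 Three-loop $\beta$ functions

We return to the system of [1]: the top quark and degenerate fourth generation quark and lepton doublets, with squared couplings $x$, $q$ and $l$. Then

$$
T=3x+6q+2l,\quad H=3x^2+6q^2+2l^2,\quad K=3x^3+6q^3+2l^3,
$$
$$
M=3q^2+l^2,\quad C=6q^3+2l^3,\quad J'=6q^4+2l^4,\quad J=3x^4+J'.
$$

The three-loop RGEs are given in [13, 14] for top, bottom and tau couplings, and their flavor structure in [15]. We rewrite their gaugeless limit in terms of traces, using the tau-dependent terms to separate products of traces from single traces. For $B=d\ln g_q/dt$ this gives $B=\gamma_\Phi+3q^2-Tq-12\lambda q+B^{(3)}$, with $\gamma_\Phi$ as in (3) and

$$
\begin{aligned}
B^{(3)}={}&-36\lambda^3+\lambda^2\left(66q-\tfrac{45}2T\right)+\lambda\,(36q^2+30Tq+15H)\\
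&+(24\zeta_3-32)q^3-\tfrac92Tq^2+q\left[\tfrac12T^2+\tfrac{21}8H+\left(\tfrac{59}4-24\zeta_3\right)M\right]\\
&+\left(3\zeta_3-\tfrac{25}{16}\right)K+6TH-\tfrac12TM+\tfrac{13}{16}C .
\end{aligned}\tag{7}
$$

The term to be added to (2) is given by

$$
\begin{aligned}
\tfrac12\beta_\lambda^{(3)}={}&(3588+2016\zeta_3)\lambda^4+291\lambda^3T\\
&+\lambda^2\left[\left(\tfrac{789}2+252\zeta_3\right)H+(255-288\zeta_3)M-36T^2\right]\\
&+\lambda\left[80TH+7TM-\left(\tfrac{1881}8+66\zeta_3\right)K+\left(\tfrac{45}8+48\zeta_3\right)C\right]\\
&-12H^2+4HM+8M^2-\tfrac{99}8TK+\tfrac{15}8TC+\left(\tfrac{13}2-12\zeta_3\right)J+8J'.
\end{aligned}\tag{8}
$$

As a check, for a single quark doublet (7) reduces to $-36\lambda^3-69\lambda^2q+306\lambda q^2+(\frac{443}2-30\zeta_3)q^3$, the result of [14] at $y_t=y_b$. For $q=l=0$, (8) reproduces the top quark terms of [13].

At the root of [1], $B^{(3)}\approx23$, while the one-loop term is $3.2$. The higher loops are therefore not small. Moreover, no other zero takes the place of the old one.

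**Result 2.** *The three-loop RGEs of this system have no zero with $q>0$ and $\lambda\ge0$. The same holds if the Yukawa RGEs are taken at three loops and the quartic RGE at two, as in the Weyl-consistent ordering [16].*

Put $w=\sqrt H$. Each of $x,q,l$ is at most $w/\sqrt2$ and at most $T/2$. This and the Cauchy-Schwarz inequality give

$$
2H\le T^2\le11H,\qquad q\le\min\left(\frac T6,\frac w{\sqrt6}\right),\qquad M\le\frac H2,
$$
$$
6q^3\le C\le K\le\min\left(\frac{TH}2,\frac{w^3}{\sqrt2}\right),\qquad J\le\frac{w^4}2 .
$$

We first bound $B$ from below. In the last two lines of (7):

- the $q^3$ and $K$ terms have a non-negative sum;
- $-\frac92Tq^2+\frac12qT^2\ge-\frac32Tq^2\ge-\frac14TH$;
- the $qH$ and $qM$ terms sum to at least $-4.43\,qH\ge-\frac34TH$;
- $-\frac12TM\ge-\frac14TH$.

These two lines are therefore at least $\frac{19}4TH$. Further, $T-\frac94H-Tq\ge T(1-2w)$ and $(66\lambda^2-12\lambda)q\ge-T/11$. Dropping the other positive terms,

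$$
B\ge T\left[\tfrac{10}{11}-2w+\tfrac{19}4w^2-\tfrac{45}2\lambda^2\right]+\lambda\left(6\lambda-36\lambda^2+15w^2\right).\tag{9}
$$

If $\lambda\le\frac16$, the square bracket is at least $\frac{10}{11}-\frac4{19}-\frac58>0$. If $\lambda\le\frac25w$, it is at least $\frac{10}{11}-\frac{20}{23}>0$. In both cases the last term of (9) is non-negative. A zero of $B$ thus requires

$$
\lambda>\tfrac16\qquad\text{and}\qquad w<\tfrac52\lambda.\tag{10}
$$

In the region (10) the quartic $\beta$ function cannot vanish. Through two loops,

$$
\beta_\lambda\le-168\lambda^3+10K<(-168+111)\lambda^3<0 .
$$

At three loops, the $\lambda^2$ bracket of (8) is at least $(697-46-396)H\ge0$. The $\lambda$ bracket is at least $-155K\ge-110w^3$, and the last line is at least $-45w^4$. With $w<\frac52\lambda$,

$$
\beta^{(3)}_\lambda\ge2\,(6011-1719-1758)\lambda^4+582\lambda^3T .
$$

The one-loop part of (2) is positive in (10). The two-loop part is at least $-362\lambda^3-48\lambda^2T$, which exceeds $-2172\lambda^4-288\lambda^3T$. The total is positive, and Result 2 follows.

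## 3 Fixed Points at Any Loop Order

Zeros could reappear at higher orders, or when further generations or Higgs doublets are added. We now show that they cannot appear at small values of the expansion parameters used in [1], however many fields there are.

### 3.1 Expansion parameters

Consider any number of real scalars and Weyl fermions, with interactions

$$
-\tfrac12\left(y^a_{ij}\phi_a\psi_i\psi_j+{\rm h.c.}\right)-\tfrac1{4!}\lambda_{abcd}\phi_a\phi_b\phi_c\phi_d .
$$

The $y^a$ are complex symmetric matrices, and loop factors are absorbed as before. No stability assumption is needed. Define

$$
F=y^a\bar y^a,\quad P_{ab}={\rm tr}(\bar y^ay^b),\quad S={\rm Re}\,P,\quad \Lambda_{ab}=\lambda_{acde}\lambda_{bcde},\quad \tau_{ab}=\lambda_{abcc}.
$$

Let $\hat\lambda$ be the symmetric matrix $\lambda_{(ab)(cd)}$ acting on pairs of indices. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Euclidean norm, and set

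$$
\eta=\max\left(\|F\|,\|\Lambda\|^{1/2}\right),\qquad \rho=\max\left(\eta,\|P\|,\|\hat\lambda\|\right).\tag{11}
$$

Here $F/2$ is the one-loop fermion anomalous dimension, and $\Lambda/12$ is the two-loop quartic contribution to the scalar one. In the SM, $\|F\|$ is at most twice the largest squared Yukawa coupling and $\|\Lambda\|^{1/2}=\sqrt{72}\,|\lambda|$. Thus $\eta$ is controlled by the expansion parameters of [1]. The parameter $\rho$ also contains the 't Hooft couplings, such as $\|S\|=T$.

We call a point fixed if the $\beta$ functions vanish there up to an infinitesimal flavor rotation. This includes limit cycles generated by such rotations, and removes the ambiguity in the antihermitian parts of the anomalous dimensions.

**Result 3.** *For every loop order $L$ and every $R>0$ there is an $\eta_0(L,R)>0$, independent of the numbers of scalars and fermions, such that the only fixed point of the $L$-loop RGEs with $\rho\le R$ and $\eta\le\eta_0$ is the free theory.*

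The $\beta$ functions are sums over graphs, each a contraction of coupling tensors times a coefficient independent of the field content. We need the one-loop terms [9],

$$
\beta^a=\tfrac12(Fy^a+y^a\bar F)+2y^b\bar y^ay^b+S_{ab}y^b,\tag{12}
$$
$$
\beta_{abcd}=(\lambda_{abef}\lambda_{efcd}+2\text{ terms})+(S_{ae}\lambda_{ebcd}+3\text{ terms})-\sum_{24\text{ perms}}{\rm tr}(y^a\bar y^by^c\bar y^d),\tag{13}
$$

and two standard properties of minimal subtraction.

**(P1)** Each graph is a one-particle irreducible vertex graph, or a one-particle irreducible self-energy attached to a tree vertex. It has no tadpoles: there are no self-loops, and after any vertex is removed, every remaining component carries an external leg.

**(P2)** A chain of two or more one-loop scalar bubbles does not contribute. Its counterterm is a product of one-loop poles and has no simple pole.

### 3.2 Bounds on graphs

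When the legs of a vertex are split into incoming and outgoing ones, the vertex becomes a linear map. By the definitions above, its norm is:

| Vertex | Split | Norm |
|---|---|---|
| Yukawa | one fermion against the other two legs | $\Vert F\Vert^{1/2}$ |
| Yukawa | the scalar against the two fermions | $\Vert P\Vert^{1/2}$ |
| quartic | one leg against three | $\Vert\Lambda\Vert^{1/2}$ |
| quartic | two legs against two | $\Vert\hat\lambda\Vert$ |

The following ordering argument adapts an idea that Mingo and Speicher used for graphs of matrices [17].

**Lemma 1.** *Divide the external legs of a graph obeying (P1) into non-empty sets of inputs and outputs. The vertices can be ordered as $v_1,\dots,v_n$ so that each has an incoming leg (an input, or a line from an earlier vertex) and an outgoing leg. The operator norm of the graph is at most the product of the norms of the vertices so split.*

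Add a vertex $s$ joined to the inputs, a vertex $s'$ joined to the outputs, and a line $ss'$. By (P1), the new graph stays connected when any one vertex is removed. The $st$-numbering theorem [18] states that such a graph can be ordered with $s$ first and $s'$ last, so that every other vertex has an earlier and a later neighbor. In this order the original graph is a product of operators. Each is one vertex tensored with the identity on the lines passing it by, and the lemma follows.

A bound on a closed graph must also account for the traces over fields. For this purpose define

$$
Q=\|F\|_2^2+\|P\|_2^2+\|\lambda\|_2^2+\|\tau\|_2^2 .
$$

**Lemma 2.** *For $\ell\ge2$, each $\ell$-loop graph in ${\rm tr}(\bar y^a\beta^a)$ or in $\beta_{aabb}$ has modulus at most $\rho^{\ell-1}Q$.*

We first order the closed graph.

- For ${\rm tr}(\bar y^a\beta^a)$, apply Lemma 1 with the fermion legs as inputs and the scalar leg, which must lie on $v_n$, as output. Place the closing vertex $\bar y^a$ first.
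- For $\beta_{aabb}$, take the legs $a,a$ as inputs and $b,b$ as outputs. One input lies on $v_1$, so joining the inputs gives either a line leaving $v_1$ or a self-loop at $v_1$. The same holds for the outputs at $v_n$.

In both cases every vertex except the first and last has an earlier and a later neighbor, and has no self-loop.

Give weight $1$ to a Yukawa vertex and $2$ to a quartic vertex, so that the total weight is $2\ell+2$. The initial block consists of the first vertex if it is quartic, and of the first two vertices, which are adjacent, otherwise. We regard this block as a vector. Its Euclidean norm is:

- $\|\lambda\|_2$ or $\|\tau\|_2$ for a quartic vertex;
- $\|F\|_2$ for two Yukawa vertices joined by one fermion line, with or without a scalar line;
- at most $\|P\|_2$ for two Yukawa vertices joined by a scalar line alone or by two fermion lines;
- at most $\|P\|^{1/2}\|\lambda\|_2$ for a Yukawa vertex joined to a quartic vertex.

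A block of weight $k$ thus has norm at most $\rho^{(k-2)/2}\sqrt Q$. Define the final block in the same way. The two blocks are disjoint, because a closed graph of weight at least six that contains Yukawa vertices has at least four vertices. Each remaining vertex of weight $k$ acts as an operator of norm at most $\rho^{k/2}$. Multiplying these bounds proves the lemma.

### 3.3 Weak coupling

Consider the flavor invariant

$$
W=39\,{\rm tr}(\bar y^ay^a)+\lambda_{aabb}.
$$

We show that its one-loop derivative controls all of $Q$, sharpening the positivity arguments of [7, 8]. Put $V={\rm tr}(y^a\bar y^by^a\bar y^b)$, which is real and obeys $|V|\le\|F\|_2^2$ by the Cauchy-Schwarz inequality.

The tensor $Z_{ijkl}=y^a_{ij}y^a_{kl}$ has $\|Z\|_2^2=\|S\|_2^2-\|{\rm Im}\,P\|_2^2$. Hence $\|P\|_2^2\le2\|S\|_2^2$. Also

$$
0\le\|Z_{ijkl}+Z_{ikjl}+Z_{iljk}\|_2^2=3\|Z\|_2^2+6V,
$$

so $V\ge-\frac12\|S\|_2^2$. Combining the two lower bounds on $V$ with weights $\frac13$ and $\frac23$, we obtain from (12)

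$$
\frac d{dt}{\rm tr}(\bar y^ay^a)=2\|F\|_2^2+4V+2\|S\|_2^2\ge\tfrac23\left(\|F\|_2^2+\|S\|_2^2\right).
$$

From (13),

$$
\begin{aligned}
\beta_{aabb}&=\|\tau\|_2^2+2\|\lambda\|_2^2+4\,{\rm tr}(S\tau)-16\|F\|_2^2-8V\\
&\ge\tfrac12\|\tau\|_2^2+2\|\lambda\|_2^2-8\|S\|_2^2-24\|F\|_2^2 .
\end{aligned}
$$

At one loop, therefore, $\dot W\ge Q/2$.

Let $A_\ell$ be the sum of the moduli of the $\ell$-loop graph coefficients, with those of $\beta^a$ multiplied by $78$. Lemma 2 gives

$$
\dot W\ge\Big(\frac12-\sum_{\ell=2}^LA_\ell\,\rho^{\ell-1}\Big)Q .\tag{14}
$$

Choose $\rho_L>0$ so that the bracket is positive for $\rho\le\rho_L$. This number depends only on $L$. At a fixed point $\dot W=0$, so a fixed point with $\rho\le\rho_L$ has $Q=0$ and is free. Eq. (14) also excludes every periodic trajectory in this region.

### 3.4 Finite 't Hooft couplings

It remains to show that at a fixed point small $\eta$ forces small $\rho$. Assume $\rho\le R$ and $\eta\le1$. Below, $c$ denotes constants that depend only on $L$ and $R$.

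Consider first $\dot P_{ab}={\rm tr}(\bar y^a\beta^b)+{\rm tr}(\bar\beta^ay^b)$. Order each graph of the first term as in Lemma 2, starting at $\bar y^a$, but leave $a$ and $b$ open as input and output. The second term is the adjoint of the first. If some vertex is split as in the first or third row of the table, the graph has norm at most $c\,\eta^{1/2}$.

Suppose that no vertex is split in this way. The first vertex turns the input into two fermion lines. The second must absorb both and emit one scalar, which is then the only line present. If there is a third vertex, it receives only this line. It cannot be quartic, so it again produces two fermions. Continuing, we find that the graph is a chain of fermion bubbles. By (P1), the only such graph is the one from the last term of (12). Taking real parts,

$$
\dot S=2S^2+E,\qquad\|E\|\le c\,\eta^{1/2}.
$$

At a fixed point $\dot S$ is a commutator with $S$, so its expectation value vanishes in any eigenvector of $S$. The top eigenvector gives $2\|S\|^2\le c\,\eta^{1/2}$. Since $0\le P\le P+\bar P=2S$,

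$$
\|P\|\le c\,\eta^{1/4}.\tag{15}
$$

Next apply Lemma 1 to $\beta_{abcd}$, with inputs $a,b$ and outputs $c,d$. By (15), every Yukawa vertex now has norm at most $c\,\eta^{1/8}$, and so does every quartic vertex split one against three. In a graph with neither kind of vertex, $v_1$ absorbs both inputs and each later vertex absorbs both lines of its predecessor. Such a graph is a chain of scalar bubbles, and by (P2) only the one-loop chain occurs. Hence

$$
\frac{d\hat\lambda}{dt}=\hat\lambda^2+E',\qquad\|E'\|\le c\,\eta^{1/8}.
$$

At a fixed point the left side is a commutator with $\hat\lambda$. An eigenvector whose eigenvalue has the largest modulus gives $\|\hat\lambda\|^2\le c\,\eta^{1/8}$.

Together with (15), this yields $\rho\le c\,\eta^{1/16}$. For $\eta$ below some $\eta_0(L,R)$ we then have $\rho\le\rho_L$, and subsection 3.3 shows that the fixed point is free. This proves Result 3.

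## 4 Conclusions and Discussions

The quasi fixed point of [1] is an artifact of the two-loop truncation. It violates the fermion unitarity bound, and no choice of masses, mixings or number of generations gives a unitary two-loop zero with a quark coupling and $\lambda\ge0$. The three-loop term there is about seven times the one-loop term, contrary to the assumption on which the conjecture was based.

The three-loop system has no fourth generation zero with $\lambda\ge0$ at all. This also covers the smaller coupling $g^2/4\pi\approx\pi/2$, which was suggested in [1] as a possible location of the true fixed point. The bound states computed there from the fixed point values lose their input. Our results do not address condensation below that scale.

Result 3 extends the theorem of Bond and Litim to every loop order, uniformly in the field content, and to finite 't Hooft couplings. At any given order, a sequence of interacting fixed points with bounded $\rho$ has $\eta$ bounded away from zero. No vector, matrix or tensor large-$N$ limit of scalars and fermions can therefore produce an arbitrarily weak fixed point, as gauge theories do by the Banks-Zaks mechanism [19].

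All three results concern perturbative $\beta$ functions. The threshold $\eta_0$ depends on $L$, and we do not claim that it reaches the couplings of [1], which are treated in Sec. 2. We have not excluded a strongly coupled fixed point invisible to the loop expansion, so the conjecture in that nonperturbative sense remains open.

## References

1. P. Q. Hung and C. Xiong, Nucl. Phys. B847 (2011) 160, arXiv:0911.3890.
2. Yu. F. Pirogov and O. V. Zenin, hep-ph/9808396.
3. C. M. Ho, P. Q. Hung and T. W. Kephart, arXiv:1102.3997.
4. O. Eberhardt et al., Phys. Rev. Lett. 109 (2012) 241802.
5. J. Bulava et al., arXiv:1210.1798; arXiv:1301.3416.
6. E. Mølgaard and R. Shrock, arXiv:1403.3058.
7. A. D. Bond and D. F. Litim, arXiv:1801.08527.
8. S. Coleman and D. J. Gross, Phys. Rev. Lett. 31 (1973) 851.
9. M. E. Machacek and M. T. Vaughn, Nucl. Phys. B222 (1983) 83; B236 (1984) 221; B249 (1985) 70.
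10. M. Luo and Y. Xiao, Phys. Rev. Lett. 90 (2003) 011601.
11. G. Mack, Commun. Math. Phys. 55 (1977) 1.
12. O. Antipin, E. Mølgaard and F. Sannino, arXiv:1406.6166.
13. K. G. Chetyrkin and M. F. Zoller, arXiv:1205.2892; arXiv:1303.2890.
14. A. V. Bednyakov, A. F. Pikelner and V. N. Velizhanin, arXiv:1212.6829; arXiv:1303.4364.
15. A. V. Bednyakov, A. F. Pikelner and V. N. Velizhanin, arXiv:1310.3806; arXiv:1406.7171.
16. O. Antipin, M. Gillioz, J. Krog, E. Mølgaard and F. Sannino, arXiv:1306.3234.
17. J. A. Mingo and R. Speicher, arXiv:0909.4277.
18. A. Lempel, S. Even and I. Cederbaum, in *Theory of Graphs* (Gordon and Breach, 1967), p. 215; S. Even and R. E. Tarjan, Theor. Comput. Sci. 2 (1976) 339.
19. T. Banks and A. Zaks, Nucl. Phys. B196 (1982) 189.
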